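# A short proof of the classification of differentiable compactifications of rank one symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeckner proved that every analytic compactification of a rank one symmetric space of noncompact type is a stretch of the projective one, and that inequivalent stretches are not conjugate. He proved the same for smooth compactifications, except for the real hyperbolic plane and the complex hyperbolic spaces. We give one elementary proof for all these spaces and both regularities, including the cases he left open. The key observation is that the divergences of the Killing fields, taken with respect to a rotation-invariant density, form a vector parallel to the position vector.

## 1. Introduction

### Statement

Let $r\in\{\infty,\omega\}$, let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$, and let $m\ge2$, with $m=2$ if $\mathbb K=\mathbb O$. Up to scale, the spaces $\mathbb K\mathrm H^m$ are all the rank one symmetric spaces of noncompact type. We realize $\mathbb K\mathrm H^m$ in its projective model, the open unit ball $B\subset\mathbb K^m=\mathbb R^n$, and write $S=\partial B$. Let $G$ be the identity component of its isometry group. The following definitions are from [K2].

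A **$C^r$ compactification** is a $C^r$ manifold $M$ with nonempty boundary whose interior is identified with $B$, such that the action of $G$ extends to a $C^r$ action on $M$. (Compactness will be automatic.) The closed ball $\overline B$ is the **projective compactification**. Two compactifications are **conjugate** if there is a $G$-equivariant $C^r$ diffeomorphism between them.

A **stretching function** is an increasing homeomorphism $f$ of $[0,1]$ such that $f$ is $C^r$, $f'>0$ on $(0,1]$, and $f/f'$ extends to a $C^r$ function on $[0,1]$. Two stretching functions $f_1,f_2$ are **equivalent** if $f_2^{-1}\circ f_1$ is a $C^r$ diffeomorphism.

A **stretching map of type $f$** is a homeomorphism $\Phi$ of $\overline B$ that restricts to a $C^r$ diffeomorphism of $B$ and, near each boundary point, has the form
$$(x,y)\mapsto(x,f(y)),\qquad x\in\mathbb R^{n-1},\ y\ge0,$$
in suitable $C^r$ boundary charts of the source and the target. The action $g\mapsto\Phi^{-1}g\Phi$ of $G$ on $\overline B$ is then a **stretch by $f$**.

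**Theorem.** *For all $\mathbb K$, $m$ and $r$ as above:*

1. *Every $C^r$ compactification of $\mathbb K\mathrm H^m$ is conjugate to a stretch of the projective compactification. If $r=\omega$, one can take $f(y)=y^p$ with $p$ a positive integer.*
2. *Stretches by $f_1$ and $f_2$ are conjugate if and only if $f_1$ and $f_2$ are equivalent.*
3. *Every stretching function occurs, and every stretch is a $C^r$ compactification.*

### Previous results

Kloeckner [K1] classified the smooth and analytic compactifications of $\mathbb R\mathrm H^m$ for $m\ge3$. For $\mathbb R\mathrm H^2$ and $r=\omega$ he relied on the classification of analytic $\mathrm{SL}_2(\mathbb R)$-actions on surfaces by Schneider [Sc] and Stowe [St].

The main theorem of [K2] gives part 1 and the non-conjugacy in part 2 when $r=\omega$, or when $r=\infty$ and $\mathbb K\in\{\mathbb H,\mathbb O\}$. Part 3 and non-conjugacy are proved there for a wider class of actions. The proof of part 1 first identifies the compactification topologically. It then applies the real classification twice, to $\mathbb K$-lines and to totally real subspaces. The construction of analytic stretches uses the Morrey–Grauert embedding theorem and approximation theorems of Grauert and Tognoli. The smooth cases of $\mathbb R\mathrm H^2$ and $\mathbb C\mathrm H^m$ are left open in [K2, §4.4]. I know of no later proof of that theorem, and of no treatment of those cases.

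A related method of Asoh [As] and Uchida [U] encodes an action by a flow and a function on the fixed set of a compact subgroup. Lentas [L] recently used it to classify analytic $\mathrm{SO}^\circ(p,1)$-actions on closed $p$-manifolds for $p\ge3$.

### What is new

The proof below makes no distinction between the four values of $\mathbb K$. It uses no earlier classification and no embedding or approximation theorem. Its tools are the ball model, averaging over a compact group, the inverse function theorem and the regularity of flows. It also proves part 1 in the two smooth cases left open in [K2].

The main difficulty is to show that geodesic rays reach $\partial M$ as transverse $C^r$ arcs. In [K1] this is done by writing a geodesic as the fixed set of some elements of $G$, which is impossible in $\mathbb R\mathrm H^2$ and $\mathbb C\mathrm H^m$. Here it follows from the divergence identity (3) below.

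## 2. The ball model

We use three standard facts about the model; see [Mo, §19], and also [Al] for the octonions. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the Euclidean structure of $\mathbb R^n$.

**(B1)** The group $G$ acts analytically on $\overline B$ and transitively on $B$. The stabilizer $K$ of $0$ is compact, acts by linear orthogonal maps, and is transitive on $S$.

**(B2)** The unit-speed geodesics from $0$ are $t\mapsto(\tanh t)u$ with $u\in S$. The curvature is at most $-1$, so the sphere of radius $t$ has area $A(t)\ge c\sinh^{n-1}t$ for a constant $c>0$.

**(B3)** Let $e_1,e_2$ be the first two standard basis vectors of $\mathbb K^m$. The disc $B\cap(\mathbb Re_1+\mathbb Re_2)$ is a Klein model of the real hyperbolic plane. Its translations
$$(x_1,x_2)\mapsto\frac{(x_1\cosh s+\sinh s,\ x_2)}{x_1\sinh s+\cosh s}$$
extend to a one-parameter subgroup of $G$.

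For $z\in B\setminus\{0\}$ write
$$z=\rho u,\qquad u\in S,\qquad \rho=|z|=\tanh t.$$
We view the Lie algebra $\mathfrak g$ of $G$ as the Killing fields on $B$. They extend to $C^r$ vector fields on every $C^r$ compactification.

The Riemannian inner product of a Killing field with the velocity of a geodesic is constant along the geodesic. For geodesics from $0$ the velocity is $\operatorname{grad}t$, and the metric at $0$ is Euclidean. Hence
$$Yt=\langle Y(0),u\rangle\qquad(Y\in\mathfrak g).\tag{1}$$

The generator $P\in\mathfrak g$ of the subgroup in (B3) equals $(1-x_1^2,\,-x_1x_2)$ on the disc. Hence
$$P(\rho e_2)=e_1,\qquad P(\rho e_1)=(1-\rho^2)e_1.\tag{2}$$

## 3. Explicit stretches

Given a stretching function $f$, define a function $y$ on $\overline B$ by
$$f(y)=1-|z|^2.$$
Let $M_f$ be the topological $G$-space $\overline B$ with the $C^r$ structure given by the coordinate $z$ on $B$ and the coordinates $(u,y)\in S\times[0,1)$ on $\overline B\setminus\{0\}$.

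**Lemma 1.** *The map $\Theta(z)=z/(1+y)$ is a $C^r$ diffeomorphism $M_f\to\overline B$. It carries the action of $G$ on $M_f$ to a stretch by $f$.*

For $f(y)=y^2$, this is the classical map from Klein's ball to Poincaré's.

*Proof.* Near the origin $\Theta$ is $C^r$, and $d\Theta_0=\frac12\mathrm{id}$. Elsewhere $\Theta=R(y)u$, where
$$R(y)=\frac{\sqrt{1-f(y)}}{1+y}.$$
This function is $C^r$ on $[0,1)$, has $R'<0$ there, and maps $[0,1)$ onto $(0,1]$. So $\Theta$ is a diffeomorphism.

In the coordinates $(u,y)$ and $(u,1-|z|^2)$, the identity $M_f\to\overline B$ reads $(u,y)\mapsto(u,f(y))$. Thus $\Phi=\Theta^{-1}$, regarded as a self-map of $\overline B$, is a stretching map of type $f$, and $\Theta g\Theta^{-1}=\Phi^{-1}g\Phi$. ∎

## 4. Every compactification is a stretch

Let $M$ be a $C^r$ compactification. By Lemma 1, part 1 of the theorem follows once we identify $M$ with some $M_f$.

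### Step 1. A $K$-invariant collar

This is the usual slice construction, based on Bochner's averaging argument [B]. We give the details to cover the analytic case.

Fix $b\in\partial M$ and let $L$ be its stabilizer in $K$. Take a boundary chart $\chi$ at $b$ with values in the inward half-space of $T_bM$, such that $\chi(b)=0$ and $d\chi_b=\mathrm{id}$. The average
$$\bar\chi(x)=\int_L(d\ell_b)^{-1}\chi(\ell x)\,d\ell$$
is $C^r$ and $L$-equivariant. It has differential $\mathrm{id}$ at $b$ and sends $\partial M$ into $T_b\partial M$, so it is again a boundary chart near $b$. Averaging an inward vector gives an $L$-fixed inward vector $\nu$. Then $\gamma(y)=\bar\chi^{-1}(y\nu)$ is a $C^r$ arc, transverse to $\partial M$ and fixed pointwise by $L$.

Consider the $K$-equivariant $C^r$ map
$$K/L\times[0,\varepsilon]\to M,\qquad(kL,y)\mapsto k\gamma(y).$$
On the compact set $\{y=0\}$ it is injective and has injective differential. For small $\varepsilon\in(0,1)$ it is therefore an embedding, and its image $N$ avoids $0$.

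For $y>0$ the image of $K/L\times\{y\}$ is a $K$-orbit, hence a sphere $|z|=\rho(y)$. Thus $K/L\cong S$ equivariantly, and $\dim N=n$. Since $|z|$ has no critical point on $B\setminus\{0\}$, we have $\rho'(y)\ne0$ for $y>0$. As $y\to0$ we have $\gamma(y)\to b\notin B$, so $\rho(y)\to1$. In particular $\rho'<0$ on $(0,\varepsilon]$.

The compact set $N\cup\{|z|\le\rho(\varepsilon)\}$ contains the dense set $B$, so it equals $M$. Hence $N\cong S\times[0,\varepsilon]$ is a collar of the whole boundary $\partial M=\{y=0\}$.

### Step 2. The direction $u$ is $C^r$ up to the boundary

Let $\mu$ be the product of the round density on $S$ with $dy$. It is a positive $K$-invariant $C^r$ density on $N$, of finite mass. The Riemannian volume of $B$ is also $K$-invariant, so on $N\cap B$ we can write
$$\mu=e^{h(t)}\,\mathrm{vol}.$$

By transitivity, choose $Y_1,\dots,Y_n\in\mathfrak g$ whose values at $0$ form the standard basis of $\mathbb R^n$. Define divergence by $\mathcal L_Y\mu=(\operatorname{div}_\mu Y)\mu$, and set
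$$D=(\operatorname{div}_\mu Y_1,\dots,\operatorname{div}_\mu Y_n)\colon N\to\mathbb R^n.$$
This map is $C^r$ on all of $N$, including $\partial M$. Killing fields preserve $\mathrm{vol}$, so $\operatorname{div}_\mu Y_i=h'(t)\,Y_it$ in the interior. By (1),
$$\boxed{D=h'(t)\,u\quad\text{on }N\cap B.}\tag{3}$$

By (3) and continuity, $|D|$ is $K$-invariant. It therefore has a constant value $\delta$ on $\partial M$, and $|h'(t)|\to\delta$ as $t\to\infty$. If $\delta=0$, then $h(t)=o(t)$, and (B2) gives
$$\mu(N)=\int_{t_0}^\infty e^{h(t)}A(t)\,dt=\infty,\qquad\text{where }\tanh t_0=\rho(\varepsilon).$$
This is a contradiction, so $\delta>0$. Hence $h'(t)$ has a constant sign for large $t$, and $u=\pm D/|D|$ near $\partial M$, with a fixed sign. Thus $u$ extends to a $C^r$ map $N\to S$, which is $K$-equivariant by continuity.

On each level $S\times\{y\}$, the map $u$ is a $K$-equivariant self-map of $S$. Any such map is a diffeomorphism. Indeed, the stabilizer of a point is contained in the stabilizer of its image. These two compact Lie groups are conjugate, so they have the same dimension and the same number of components, and are therefore equal.

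It follows that $(u,y)\colon N\to S\times[0,\varepsilon]$ is bijective with invertible differential. We use $(u,y)$ as $C^r$ coordinates on $N$ from now on.

### Step 3. The radius gives a stretching function

Put $f(y)=1-\rho(y)^2$ and $u_1=\langle u,e_1\rangle$. The functions $Pu_1$ and $Py$ are $C^r$ on $N$. We evaluate them on two rays, using (2). Reading the invariants off a geodesic in this way is in the spirit of [As, U, K1].

On the ray $u=e_2$ we have $P=e_1$. Differentiating $u_1=\langle z,e_1\rangle/|z|$ gives
$$\frac1{\rho(y)}=(Pu_1)(e_2,y).$$
So $\rho$ and $f$ are $C^r$ on $[0,\varepsilon]$, with $f(0)=0$ and $f'>0$ on $(0,\varepsilon]$.

On the ray $u=e_1$ we have $P=fe_1$. Differentiating $f(y)=1-|z|^2$ gives $f'\cdot Py=-2\rho f$, that is,
$$\frac{f(y)}{f'(y)}=-\frac{(Py)(e_1,y)}{2\rho(y)}.$$
So $f/f'$ extends to a $C^r$ function on $[0,\varepsilon]$.

It remains to define $f$ on all of $[0,1]$.

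* If $r=\infty$, extend $f$ smoothly with $f'>0$ on $(0,1]$ and $f(1)=1$. This is possible because $\varepsilon<1$ and $f(\varepsilon)<1$.
* If $r=\omega$, write $f(y)=y^pv(y)$ with $p\ge1$, $v$ analytic and $v(0)>0$. Replace $y$ by the analytic coordinate $y\,v(y)^{1/p}$. Then $f(y)=y^p$, which is defined on $[0,1]$.

In both cases $f$ is a stretching function, and $(u,y)$ are $C^r$ coordinates near $\partial M$ with $f(y)=1-|z|^2$. So the identity of $B$ extends to a $C^r$ diffeomorphism $M\to M_f$. It is $G$-equivariant by continuity. This proves part 1. ∎

## 5. Comparing stretches

Parts 2 and 3 follow from one local computation.

**Lemma 2.** *Let $\Phi_1,\Phi_2$ be stretching maps of types $f_1,f_2$, and put $\kappa=f_2^{-1}\circ f_1$.*

*(a) If $\kappa$ is $C^r$, then $(g,z)\mapsto\Phi_2^{-1}(g\Phi_1(z))$ is $C^r$ on $G\times\overline B$.*

*(b) If $\Phi_2^{-1}\Phi_1$ is $C^r$, then $\kappa$ is $C^r$.*

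*Proof.* Only regularity at the boundary is in question. The $C^r$ vector field $(f_2/f_2')\,\partial_y$ vanishes at $0$, since otherwise $\log f_2$ would have bounded derivative near $0$. Its local flow is
$$\psi(s,y)=f_2^{-1}\big(e^sf_2(y)\big).$$
Hence $\psi$ is $C^r$ wherever $e^sf_2(y)<1$, including at $y=0$.

Fix $g_0\in G$ and $b\in S$. Take the charts in the definition of a stretching map, for $\Phi_1$ at $b$ and for $\Phi_2$ at $\Phi_2^{-1}(g_0\Phi_1(b))$. Each $g\in G$ is a diffeomorphism of $\overline B$. In the two target charts, its last component vanishes on the boundary and has positive normal derivative there. So for $g$ near $g_0$ the action has the form
$$(x,w)\mapsto\big(a(g,x,w),\ e^{s(g,x,w)}w\big)$$
with $a$ and $s$ of class $C^r$.

Therefore $\Phi_2^{-1}g\Phi_1$ sends $(x,y)$ to the point $(\tilde x,\tilde y)$ given by $\tilde x=a$ and $f_2(\tilde y)=e^sf_1(y)$, where $a$ and $s$ are evaluated at $(g,x,f_1(y))$. The second equation can be written in either of the forms
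$$\tilde y=\psi(s,\kappa(y)),\qquad\kappa(y)=\psi(-s,\tilde y).$$
The first form proves (a). The second, with $g=1$ and $x$ fixed, proves (b). ∎

*Proof of part 3.* Lemma 1 gives a stretch by every $f$. Lemma 2(a) with $\Phi_1=\Phi_2$ shows that every stretch is a $C^r$ action. ∎

*Proof of part 2.* As in [K2], we first determine the equivariant homeomorphisms. A $G$-equivariant homeomorphism of the projective compactification fixes $0$, the only point fixed by $K$. It is then the identity on $B=G\cdot0$, and hence on $\overline B$.

So $\Phi_2^{-1}\Phi_1$ is the only equivariant homeomorphism from the stretch defined by $\Phi_1$ to the stretch defined by $\Phi_2$. By Lemma 2, this map and its inverse are both $C^r$ exactly when $\kappa$ and $\kappa^{-1}$ are both $C^r$. ∎

We also recover the ordering statement of [K2].

**Corollary.** *Consider the analytic actions of $G$ on $\overline B$ that are topologically conjugate to the projective action. Up to analytic conjugacy they are the $M_{y^p}$, $p=1,2,\dots$, and these are pairwise non-conjugate. The unique equivariant homeomorphism $M_{y^p}\to M_{y^q}$ is analytic if and only if $q$ divides $p$.*

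*Proof.* Such an action is transitive on the interior, with $K$ as a point stabilizer, so it is an analytic compactification. Apply the theorem, and Lemma 2 with $\kappa(y)=y^{p/q}$. ∎
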